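\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\rin}{r_{\rm in}}
\newcommand{\rout}{r_{\rm out}}
\newcommand{\Pset}{{\mathcal P}}
\newcommand{\Pbox}{{\mathcal P}_{\rm b}}
\newcommand{\Pdot}{\dot{P}}
\newcommand{\Qdot}{\dot{Q}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Linear repetitivity]{Linear repetitivity: The uniform subadditive ergodic theorem from one inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C23, 37A30, 37B52}

\begin{abstract}
We give a short proof of the uniform subadditive ergodic theorem of Damanik and Lenz for linearly repetitive tilings, in its original generality. The proof applies subadditivity once, to one explicit partition. It needs neither a preliminary lemma of Fekete type nor an argument by contradiction. The resulting inequality also gives the additive theorem with an error estimate.
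\end{abstract}

\maketitle

\section{Introduction}

Lagarias and Pleasants \cite{LP} singled out linear repetitivity as a mathematical expression of perfect aperiodic order. The condition asks that a pattern of size $r$ reappear in every region of size $Cr$, where $C$ does not depend on the pattern. A basic consequence is the uniform subadditive ergodic theorem of Damanik and Lenz \cite[Theorem 1]{DL}: the mean of a subadditive function over a large box with comparable sides converges, uniformly in the position of the box. The theorem grew out of results for substitution tilings \cite{GH} and Sturmian systems \cite{L1}, and it is used to construct Lyapunov exponents and integrated densities of states.

The proof in \cite{DL} has two stages. First, a proposition of Fekete type shows that the largest mean $F^+(r)$ over boxes of size $r$ converges. Next, one supposes that the smallest mean $F^-(r)$ fails to approach the same limit. An offending pattern is found in the middle of a larger box, the rest of that box is retiled by boxes of size $r$, and a contradiction with the first stage results. Lenz's proof for subshifts \cite[Lemma 4.1]{L2} also consists of a Fekete step followed by a contradiction, and the treatment of Delone sets in \cite[Theorem 1]{BBL} refers back to these two proofs. The method is adapted to almost linear repetitivity in \cite{FR}, while the version for amenable groups in \cite{BHP} relies on quasi-tilings. This suggests the following question.

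\begin{itemize}
\item[(Q)] Does the theorem follow from a single application of subadditivity?
\end{itemize}

Section \ref{Main} shows that it does. In place of $F^+(r)$ we use the supremum $F^*(r)$ of the mean over \emph{all} boxes of width at least $r$, however large or elongated. This function is monotone by definition, so it converges. One partition then gives
$$
F^*(Lr)\leq(1-\theta)F^*(r)+\theta F^-(r)+o(1)
$$
with constants $L>1$ and $\theta>0$, and the theorem follows on letting $r\to\infty$.

The underlying mechanism, that copies of a pattern with small mean lower the mean of a larger pattern, is that of \cite{DL,L1,LP}. The closest earlier argument is \cite[Lemma 4.1]{L2}. It uses many copies of one word and bounds all the gaps between them at once, by means of its Fekete step. Placing a copy near the middle of each cell of a grid is also a known device; see \cite{LP} and \cite[Proposition 4.3]{BBL}. The contribution of this note is the use of $F^*$, which lets one partition do the work of both stages. No result from the literature enters the proofs.

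Section \ref{Prelim} recalls the setting. The theorem is proved in Section \ref{Main}, and Section \ref{Special} treats additive functions.

\section{Preliminaries}\label{Prelim}

We work in the framework of \cite{DL}. The closed ball in $\RR^d$ with center $x$ and radius $r$ is written $K(x,r)$. A \emph{tile} is a subset of $\RR^d$ homeomorphic to $K(0,1)$. It may carry a decoration, which is kept under translation and restriction. A \emph{pattern} $M$ is a finite nonempty set of tiles with disjoint interiors, and $s(M)$ is their union. We write $\rin(M)$ for the largest radius of a ball inside $s(M)$, and $\rout(M)$ for the smallest radius of a ball containing $s(M)$. An \emph{abstract pattern} is a translation class of patterns. For abstract patterns, $Q\subset P$ means that some representative of $Q$ is a subset of a representative of $P$.

\begin{definition}
A nonempty set $\Pset$ of abstract patterns is admissible if
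\begin{itemize}
\item[(i)] it contains all subpatterns of its elements;
\item[(ii)] the inner and outer radii of its tiles lie in an interval $[r_{\min},r_{\max}]\subset(0,\infty)$;
\item[(iii)] each of its elements extends, within $\Pset$, to patterns covering arbitrarily large balls around any given point of that element.
\end{itemize}
It is linearly repetitive if, in addition, there is $c_{\rm LR}>0$ such that $Q\subset P$ whenever $P,Q\in\Pset$, $\rout(Q)\geq1$ and $\rin(P)\geq c_{\rm LR}\,\rout(Q)$.
\end{definition}

A \emph{box} $B$ is a product of $d$ compact intervals of positive length. Its volume is $|B|$, and its \emph{width} $\omega(B)$ is its smallest side length. It is an \emph{$r$-box} if all its side lengths lie in $[r,2r]$. For a pattern $M$ with $s(M)\supset B$, put
$$
M\cap B=\{m\cap B:\ m\in M,\ m\cap{\rm int}(B)\neq\emptyset\}.
$$
Since a tile is the closure of its interior, the interior of one tile of $M$ meets no other tile of $M$. Consequently,
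\begin{equation}\label{restrict}
M'\cap B=M\cap B\qquad\text{if $M'\subset M$ and $s(M')\supset B$}.
\end{equation}

Let $\Pbox$ be the set of translation classes of the restrictions $M\cap B$, where $M$ represents an element of $\Pset$. Let $\Pset(r)$ consist of those classes for which $B$ is an $r$-box, and let $\Pset(\infty)=\bigcup_{r>0}\Pset(r)$. By (iii), no $\Pset(r)$ is empty. If $P\in\Pbox$ is represented by $\Pdot=M\cap B$, then $s(\Pdot)=B$, and we set $|P|=|B|$ and $\omega(P)=\omega(B)$. When $B$ is partitioned into boxes $B_1,\ldots,B_k$ with disjoint interiors, we write $P=\bigoplus_{j=1}^kP_j$, where $P_j\in\Pbox$ is the class of $\Pdot\cap B_j=M\cap B_j$.

\section{The Main Theorem}\label{Main}

We first restate linear repetitivity in terms of boxes (compare \cite[Proposition 3.1]{DL}).

\begin{prop}\label{copy}
Let $\Pset$ be admissible and linearly repetitive. There are $L>1$ and $r_0>0$ with the following property. If $r\geq r_0$, $Q\in\Pset(r)$, and $\Pdot$ represents an element of $\Pset(Lr)$, then $\Pdot\cap B$ represents $Q$ for some box $B\subset s(\Pdot)$ at distance at least $r$ from the boundary of $s(\Pdot)$.
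\end{prop}

\begin{proof}
Put $r_0=2\max\{1,r_{\max}\}$, $a=c_{\rm LR}(\sqrt d+1)$ and $L=2a+4$. Then every tile has diameter at most $r$. Let $M\cap B_0$ represent $Q$, and write $\Pdot=N\cap D$, where $M$ and $N$ represent elements of $\Pset$. The box $D$, with center $x$, contains $K(x,(a+2)r)$. Let $M'$ consist of the tiles of $M$ that meet $B_0$, and $N'$ of the tiles of $N$ that meet $K(x,ar)$. Their classes belong to $\Pset$, and
$$
1\leq r/2\leq\rout(M')\leq(\sqrt d+1)r,\qquad \rin(N')\geq ar.
$$
Hence $M'+t\subset N'$ for some $t\in\RR^d$. The box $B=B_0+t$ lies in $s(N')\subset K(x,(a+1)r)$, so it has the required distance from $\partial D$. By \eqref{restrict}, $\Pdot\cap B=(M'+t)\cap B=(M\cap B_0)+t$.
\end{proof}

\begin{definition}
A function $F:\Pbox\to\RR$ is subadditive if there are $d_F,r_F\geq0$ and a nonincreasing function $c_F:[r_F,\infty)\to\RR$ tending to $0$ such that $|F(P)|\leq d_F|P|$ for all $P$, and
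\begin{equation}\label{subadd}
F(P)\leq\sum_{j=1}^kF(P_j)+\sum_{j=1}^kc_F(\omega(P_j))\,|P_j|
\end{equation}
whenever $P=\bigoplus_{j=1}^kP_j$ and all $\omega(P_j)\geq r_F$. Its means are
$$
F^-(r)=\inf_{P\in\Pset(r)}\frac{F(P)}{|P|},\quad
F^+(r)=\sup_{P\in\Pset(r)}\frac{F(P)}{|P|},\quad
F^*(r)=\sup_{P\in\Pbox,\ \omega(P)\geq r}\frac{F(P)}{|P|}.
$$
\end{definition}

\begin{theorem}[Damanik and Lenz]\label{main}
If $\Pset$ is admissible and linearly repetitive and $F$ is subadditive, then $F^+(r)$ and $F^-(r)$ converge to a common limit $\lambda$ as $r\to\infty$. In particular,
$$
\lim_{|P|\to\infty,\ P\in\Pset(\infty)}\frac{F(P)}{|P|}=\lambda.
$$
\end{theorem}

\begin{proof}
Take $L$ and $r_0$ from Proposition \ref{copy}, and put $\theta=(2L)^{-d}$. Let $r\geq\max\{r_0,r_F\}$, $Q\in\Pset(r)$, and $P\in\Pbox$ with $\omega(P)\geq Lr$.

Divide each side of $P$ into equal parts of length between $Lr$ and $2Lr$. This cuts $P$ into $n$ cells, each an $Lr$-box, and $n|Q|\geq nr^d\geq\theta|P|$. In each cell choose a copy of $Q$ as in Proposition \ref{copy}, and cut that cell into $3^d$ boxes along the hyperplanes through the faces of the copy. All pieces have width at least $r$. Among them are $n$ copies of $Q$, and the others have mean at most $F^*(r)$. So \eqref{subadd} gives
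$$
\frac{F(P)}{|P|}\leq F^*(r)-\frac{n|Q|}{|P|}\left(F^*(r)-\frac{F(Q)}{|Q|}\right)+c_F(r).
$$
The bracket is nonnegative, so we may replace $n|Q|/|P|$ by $\theta$. Taking the supremum over $P$ and the infimum over $Q$, we obtain
\begin{equation}\label{key}
F^*(Lr)\leq(1-\theta)F^*(r)+\theta F^-(r)+c_F(r).
\end{equation}

The function $F^*$ is bounded and nonincreasing, so it has a finite limit $\lambda$. Letting $r\to\infty$ in \eqref{key} gives $\liminf F^-(r)\geq\lambda$. Since $F^-\leq F^+\leq F^*$, all three means tend to $\lambda$. The last assertion follows because $|P|\leq(2r)^d$ for $P\in\Pset(r)$.
\end{proof}

\begin{remark}
Two steps of \cite{DL} have disappeared. The convergence of $F^+$, proved there beforehand as Proposition 3.4, is now part of the conclusion. Also, the complement of a copy of $Q$ need not be retiled by $r$-boxes, because $F^*(r)$ bounds the mean of the leftover pieces whatever their shape.
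\end{remark}

\section{Specializing the Main Theorem}\label{Special}

Call $F$ \emph{additive} if $F$ and $-F$ are both subadditive. We may then use the same $r_F$ and $c_F$ for both. The additive theorem in \cite[Corollary 3.5]{DL} comes without a rate of convergence. Inequality \eqref{key} supplies one, of the kind first obtained by Lagarias and Pleasants, and the iteration below follows their idea \cite{LP}.

\begin{coro}
Let $\Pset$ be admissible and linearly repetitive, and let $F$ be additive. Then $F(P)/|P|\to\lambda$ as $\omega(P)\to\infty$ in $\Pbox$. If $c_F(r)=O(r^{-\beta})$, then
$$
\frac{F(P)}{|P|}=\lambda+O\big(\omega(P)^{-\delta}\big)
$$
for every $\delta$ with $0<\delta\leq\beta$ and $L^\delta(1-\theta)<1$.
\end{coro}

\begin{proof}
Put $\Delta(r)=F^*(r)+(-F)^*(r)$. This is the length of the smallest closed interval containing all means $F(P)/|P|$ with $\omega(P)\geq r$. That interval also contains $\lambda$, so it suffices to estimate $\Delta$. Add \eqref{key} for $F$ to \eqref{key} for $-F$. Since $F^-+(-F)^-=F^--F^+\leq0$, we get
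$$
\Delta(Lr)\leq(1-\theta)\Delta(r)+2c_F(r)\qquad\text{for } r\geq r_1:=\max\{r_0,r_F\}.
$$
As $\Delta$ is nonnegative and nonincreasing, it tends to $0$. If $c_F(r)=O(r^{-\beta})$, the numbers $u_k=L^{k\delta}\Delta(L^kr_1)$ satisfy $u_{k+1}\leq L^\delta(1-\theta)u_k+O(1)$, so they are bounded. By monotonicity, $\Delta(r)=O(r^{-\delta})$.
\end{proof}

\noindent{\footnotesize Numbered statements are cited as in the arXiv versions.}

\end{document}
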